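# A Short Proof of Space Efficient Lyndon Array Construction in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bille et al. showed that the Lyndon array of a length-$n$ string can be computed in linear time with $O(1)$ words of working space, and its $(2n+2)$-bit version with $O(n\lg\lg n/\lg n)$ bits. We give a short proof of both results. It runs the textbook stack algorithm for nearest smaller values on the suffixes, with one shortcut for comparing suffixes and one rule for repeating earlier decisions. The proof needs no rank or select structures, and it lowers the working space of the succinct version to $O(\sqrt n\lg n)$ bits.

## 1 Introduction & Related Work

The Lyndon array records the longest Lyndon word starting at each position of a string. It appears in suffix sorting [2] and in the computation of runs [3], and it follows in linear time from the suffix array [10, 11]. It can also be encoded by $2n+2$ parentheses [13].

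Bille, Ellert, Fischer, Gørtz, Kurpicz, Munro and Rotenberg [5] construct both representations in linear time and little working space, using only symbol comparisons. Their proof has four components:

- a two-phase search along the rightmost path of a tree;
- a *run extension*, analysed separately for increasing and decreasing runs;
- an *amortized look-ahead*;
- rank and select structures on the growing output.

Later work gave a linear time online algorithm [1] and a considerably simpler offline one [9]. The latter stores arrays of longest common extensions, so it needs $\Theta(n)$ words of working space. A simple algorithm with $O(1)$ words is also known, but it takes quadratic time [12]. We know of no simpler proof that retains both the time and the space bounds of [5].

### 1.1 Our Contributions

We prove these bounds in the same model, with three simplifications.

1. **One copying rule** replaces the run extension and the look-ahead. It concerns single comparisons, so we never match up subtrees or distinguish the two directions of a run.
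2. **One line added to the naive scan** replaces the two-phase search. The algorithm then touches only the top of its stack.
3. **No succinct data structures** are needed. The stack is recovered from the output one block at a time, which also improves the space bound.

Several ideas come from [5]: building the tree from left to right, paying for a long match by copying a quarter of it, and running Duval's algorithm on the other three quarters. The elementary Lemmas 2.2 and 3.1 have counterparts there, and we prove them in full. Our storage of the stack is an instance of the compressed stack technique of Barba et al. [4], which we also spell out. An $O(\sqrt n\lg n)$ term already occurs in Ellert's thesis [8], in addition to a term that is linear in $n$ when the running time is linear. The only result we use without proof is the classical Fact 2.1.

Section 3 describes the underlying stack algorithm. Sections 4 and 5 make it run in linear time, and Section 6 implements it for each representation.

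## 2 Preliminaries

We work in the word RAM with words of $\Omega(\lg n)$ bits, where $\lg=\log_2$. The input $S[1..n]$ is read-only, and its symbols are accessed only by constant-time order comparisons. Working space excludes the input and the output.

We add two virtual sentinels such that $S[0]<S[n+1]<S[x]$ for all $x\in[1,n]$. We write $S[x..y)=S[x..y-1]$ and $S_x=S[x..n+1]$, and $\prec$ denotes lexicographic order. For $x\ne y$, let $\operatorname{lce}(x,y)$ be the length of the longest common prefix of $S_x$ and $S_y$. We often use the following property of lexicographic order:

$$\text{If } S_x\preceq S_y\preceq S_z,\text{ then every common prefix of } S_x \text{ and } S_z \text{ is a prefix of } S_y. \tag{1}$$

A string has *period* $k$ if any two of its symbols at distance $k$ are equal.

### 2.1 Lyndon Words & Nearest Smaller Suffixes

A *Lyndon word* is a non-empty string that is smaller than each of its non-empty proper suffixes. None of these suffixes can be a prefix, so a Lyndon word has no period shorter than its length.

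The *Lyndon array* stores in $\lambda[x]$ the length of the longest Lyndon prefix of $S[x..n]$. The *previous* and *next smaller suffix* of $x$ are

$$\mathsf{pss}[x]=\max\{y<x \mid S_y\prec S_x\},\qquad \mathsf{nss}[x]=\min\{y>x\mid S_y\prec S_x\}.$$

**Fact 2.1** (Chen, Fox and Lyndon [6]; Duval [7]). *Every string $V$ has a unique factorization into a lexicographically non-increasing sequence of Lyndon words. The factors can be reported one by one in $O(|V|)$ time, using symbol comparisons and $O(1)$ words.*

Let $L(V)$ be the length of the longest factor. It can be computed within the same bounds.

**Lemma 2.2.** *If $\mu$ is a Lyndon word and $V$ is a substring of $\mu\mu\mu\cdots$ with $|V|\ge 2|\mu|$, then $L(V)=|\mu|$.*

*Proof.* Write $V=\alpha\mu^t\beta$ with $t\ge1$, where $\alpha$ is a proper suffix and $\beta$ a proper prefix of $\mu$, both possibly empty. The last factor of $\alpha$, if any, is a proper suffix of $\mu$ and thus larger than $\mu$. The first factor of $\beta$, if any, is a proper prefix of $\mu$ and thus smaller. Hence the factorization of $V$ consists of the factors of $\alpha$, then $t$ copies of $\mu$, then the factors of $\beta$. ∎

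## 3 The PSS Tree as a Sequence of Steps

The *PSS tree* has nodes $0,\dots,n$. The parent of $x\geq 1$ is $\mathsf{pss}[x]$, and children are ordered increasingly. The *succinct Lyndon array* $B$ is the balanced parentheses sequence of this tree [5, 13]. Both $\lambda$ and $B$ can be read off the following standard procedure.

```
Algorithm 1
  push 0
  for q = 1 to n+1:
      while S_top ≻ S_q:  pop
      push q
```

We call each test of the while-condition a *step*, and denote it by $(p,q)$, where $p$ is the top of the stack. A step either *pops* $p$ or *pushes* $q$. Each of $1,\dots,n$ is popped once and $0$ is never popped, so there are $2n+1$ steps.

**Lemma 3.1.** *Let $(p,q)$ be a step.*

- *(a) For $p<x<q$, the suffix $S_x$ is larger than both $S_p$ and $S_q$. Hence $\mathsf{nss}[p]=q$ if the step pops, and $\mathsf{pss}[q]=p$ if it pushes.*
- *(b) $S[p..q)$ is a Lyndon word.*
- *(c) If the step pops and $\operatorname{lce}(p,q)\ge q-p$, then the next step $(z,q)$ pushes, and $\operatorname{lce}(z,q)<q-p$.*

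*Proof.* (a) We use induction over the steps. The first step for $q$ has $p=q-1$, and there is nothing to show. Any other step follows a step $(c,q)$ that popped $c$, and $c$ was pushed by the step $(p,c)$. Thus $S_c$ is larger than $S_p$ and $S_q$. By the hypothesis for these two steps, $S_c$ is the smallest suffix starting strictly between $p$ and $q$.

(b) Let $p<x<q$ and $k=q-x$. If $S[x..q)=S[p..p+k)$, then $S_x\succ S_p$ gives $S_q\succ S_{p+k}$, contradicting (a). So these two strings differ, and $S_x\succ S_p$ gives $S[x..q)\succ S[p..q)$.

(c) Let $k=q-p$. We have $S_z\prec S_p$. If $\operatorname{lce}(z,p)\ge k$, then $S_{z+k}\prec S_q$, contradicting (a) for the step $(z,q)$. So $S_z\prec S_p$ is decided within the first $k$ symbols, and $S_q$ shares these symbols with $S_p$. ∎

This gives the known identity $\lambda[p]=q-p$ for $q=\mathsf{nss}[p]$ [10, 11]. Indeed, $S[p..q)$ is a Lyndon word by (b). A longer Lyndon word $S[p..y)$ would be smaller than its suffix $S[q..y)$, which would force $S_p\prec S_q$.

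By (a), the pushes and pops traverse the PSS tree in depth-first order. We therefore obtain $B$ by writing "(" for every push and ")" for every pop, except that the final push of $n+1$ writes the ")" of the root.

It remains to determine the outcomes of all steps quickly.

## 4 Inserting an Index

The procedure Insert$(i)$ executes all outstanding steps for the index $i$ by comparing symbols. Starting every comparison from scratch would be too slow. In $\mathtt{a}^k\mathtt{b}\mathtt{a}^k\mathtt{b}$, for example, a single index would cost $\Theta(k^2)$ time. Line 4 avoids this.

```
Algorithm 2: Insert(i)
1  ℓ ← 0
2  for x = 1, 2, ...:
3      p_x ← top;  ℓ_x ← 0
4      if x ≥ 3 and S[p_x..p_{x-1}) = S[p_{x-1}..p_{x-2}):  ℓ_x ← ℓ_{x-2}
5      while S[p_x + ℓ_x] = S[i + ℓ_x]:  ℓ_x ← ℓ_x + 1
6      if ℓ_x ≥ ℓ:  (j, ℓ) ← (p_x, ℓ_x)
7      if S[p_x + ℓ_x] > S[i + ℓ_x]:  pop
8      else:  push i;  return (j, ℓ)
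```

Only the last three pairs $(p_x,\ell_x)$ are kept. Line 4 compares the lengths first, and then the symbols from left to right. For the analysis, define the *weight* of an index $c\geq 1$ as

$$w(c)=\min\{\,c-\mathsf{pss}[c],\ \operatorname{lce}(\mathsf{pss}[c],c)\,\}.$$

**Lemma 4.1.** *Insert$(i)$ executes its steps correctly. It returns $j$ and $\ell=\operatorname{lce}(j,i)$, where $\ell$ is the largest LCE among these steps and $j$ is either $\mathsf{pss}[i]$ or the last index popped. If it executes $s$ steps, it takes $O\big(s+\ell+\sum_{x<s}w(p_x)\big)$ time.*

*Proof.* We show by induction that line 5 ends with $\ell_x=\operatorname{lce}(p_x,i)$. Suppose that line 4 finds two copies of a word $\mu$. Since $S_i\prec S_{p_{x-1}}\prec S_{p_{x-2}}$, these three suffixes share their first $\ell_{x-2}$ symbols by (1). Then $S_{p_x}=\mu S_{p_{x-1}}$ and $S_{p_{x-1}}=\mu S_{p_{x-2}}$ also share that many symbols. So the symbols skipped by line 4 do match.

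By (1) we also have $\ell_1\le\dots\le\ell_{s-1}$. Hence $j$ is $p_{s-1}$ or $p_s$.

We turn to the time. Line 4 costs $O(1+w(p_{x-1}))$. For $x\in\{1,2,s\}$, line 5 costs $O(1+\ell)$. For $3\le x<s$, it costs $O(1+\ell_x-\ell_{x-2})$, plus $O(\ell_{x-2})$ if the test in line 4 failed. The differences telescope to at most $2\ell$. It therefore suffices to show that a failed test with $3\le x<s$ implies

$$\ell_{x-2}\le\max\{w(p_{x-1}),\,w(p_{x-2})\}. \tag{2}$$

Let $\mu=S[p_x..p_{x-1})$ and $\nu=S[p_{x-1}..p_{x-2})$. These are distinct, and they are Lyndon words by Lemma 3.1(b). The string $P=S[i..i+\ell_{x-2})$ occurs at $p_x$, $p_{x-1}$ and $p_{x-2}$. So it has periods $|\mu|$ and $|\nu|$, and the LCEs in both weights are at least $|P|$.

Suppose that $|P|\ge\max\{|\mu|,|\nu|\}$. Then $\mu$ and $\nu$ are prefixes of $P$ of different lengths, so the longer one has a period shorter than its length. This is impossible for a Lyndon word. Hence $|P|<\max\{|\mu|,|\nu|\}$, which proves (2). ∎

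## 5 Linear Time by Replaying Steps

The algorithm works in *rounds*. A round calls Insert$(i)$ for the current index $i$ and receives $(j,\ell)$. Let

$$d=i-j,\qquad r=i+\ell,\qquad m=\lfloor \ell/4\rfloor .$$

We know that $S[x]=S[x-d]$ for $i\le x<r$. The round uses this match to process the next $m$ indices, by repeating the decisions that followed the push of $j$.

The push of $i$ comes exactly $\delta$ steps after the push of $j$, where $\delta=2d-1$ if $j=\mathsf{pss}[i]$, and $\delta=2d$ otherwise. Indeed, these steps push $j+1,\dots,i$ and pop $j+1,\dots,i-1$, and in the second case they also pop $j$.

### 5.1 The Replay

A decision may be unsafe to repeat if it depends on symbols beyond the match. In $\mathtt{a}^k\mathtt{b}\mathtt{a}^k$, for example, each $\mathtt a$ of the first block is pushed onto its predecessor, but in the second block it pops its predecessor. We detect such steps as follows. For $m>0$, let

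$$\pi=L\big(S[i+m..r)\big),\qquad h=\min\{x\ge i\mid S[x..r)\text{ has period }\pi\}.$$

Fact 2.1 and a leftward scan from $r$ give both values in $O(\ell)$ time and $O(1)$ words. We call a step $(p,q)$ *blocked* if

$$p\ge h\quad\text{and}\quad q-p=\pi\ne d .$$

The complete algorithm is the following.

```
Algorithm 3
1  push 0;  q ← 1
2  while q ≤ n+1:                                  (one round)
3      i ← q;  (j, ℓ) ← Insert(i);  q ← i+1
4      compute d, r, m, δ and, if m > 0, also π and h
5      while q ≤ i+m and (top, q) is not blocked:
6          if the step δ steps ago popped:  pop
7          else:  push q;  q ← q+1
```

The next lemma shows that Algorithm 3 executes exactly the steps of Algorithm 1.

**Lemma 5.1.** *Fix a round, and consider the steps $(p,q)$ of Algorithm 1 with $i<q\le i+m$, up to but excluding the first blocked one. Each has the same outcome as the step $\delta$ steps earlier. Moreover:*

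- *(a) If $p<i$, then the step pushes and $\operatorname{lce}(p,q)<m$.*
- *(b) If $p\ge i$, then the step $\delta$ steps earlier is $(p-d,q-d)$.*

*Proof.* We first prove (a). Let $z=\mathsf{pss}[i]$. As long as $z$ has not been popped, a step with $p<i$ has $p=z$. Such a step follows a pop $(c,q)$ with $c\ge i$, and $S_c$ is the smallest suffix starting strictly between $z$ and $q$, by Lemma 3.1(a). Since $z\le j<q-d<q$, we get $S_q\prec S_c\preceq S_{q-d}$. By (1),

$$\operatorname{lce}(c,q)\ \ge\ \operatorname{lce}(q-d,q)\ =\ r-q\ \ge\ 3m\ \ge\ q-c .$$

By Lemma 3.1(c), the step $(z,q)$ pushes and $\operatorname{lce}(z,q)<q-c\le m$. So $z$ stays on the stack throughout, and (a) follows. The index $\mathsf{pss}[j]$ equals $z$ or lies below $z$, so it stays on the stack as well.

Next, let $p\ge i$. We claim that

$$S_p\prec S_q\iff S_{p-d}\prec S_{q-d}. \tag{3}$$

If $q+\operatorname{lce}(p,q)<r$, the first mismatch between $S_p$ and $S_q$ lies inside the match, and (3) is immediate.

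Otherwise, $S[p..r)$ is a prefix of $\mu\mu\mu\cdots$ for the Lyndon word $\mu=S[p..q)$. Its suffix $S[i+m..r)$ has length at least $3m\ge2|\mu|$. Lemma 2.2 gives $\pi=q-p$, and hence $h\le p$. As the step is not blocked, we must have $q-p=d$. Then $S[p-d..p)=\mu$, so $S_{p-d}=\mu S_p$ and $S_{q-d}=S_p=\mu S_q$. This proves (3).

The remaining statements follow by induction with this invariant: *before each step, the current index and the stack entries $\ge i$ are obtained by adding $d$ to the current index and the stack entries $\ge j$ from $\delta$ steps earlier.*

The invariant holds directly after the push of $i$, when these entries are just $i$ and just $j$. If the two lists of entries are non-empty, then the two steps are $(p,q)$ and $(p-d,q-d)$, and they have the same outcome by (3). If the lists are empty, then the two tops are $z$ and $\mathsf{pss}[j]$. Neither is popped, so both steps push. In either case the invariant is preserved. ∎

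### 5.2 Time Complexity

**Lemma 5.2.** *Algorithm 3 takes $O(n)$ time, provided that stack operations and the test in line 6 take constant amortized time.*

*Proof.* By Lemma 4.1, the total time is $O(n+\sum\ell+W)$. Here the sum ranges over all rounds, and $W$ is the total weight of the indices popped by Insert.

*Bounding $W$.* An index popped by Insert was still on the stack at the end of the round that pushed it. Let $c_1<\dots<c_k$ be the indices that one round pushes and leaves on the stack. They lie in $[i,i+m]$, and $w(c_t)\le c_t-c_{t-1}$ for $t\ge2$. We also have $w(c_1)\le\ell$, by Lemma 4.1 if $c_1=i$ and by Lemma 5.1(a) otherwise. Their total weight is thus at most $m+\ell$, and $W\le2\sum\ell$.

*Bounding $\sum\ell$.* Call a round *interrupted* if it stops at a blocked step with $q\le i+m$, and *complete* otherwise. A complete round pushes $m+1>\ell/4$ indices. So the complete rounds contribute at most $4(n+1)$ to the sum.

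Now suppose that a round is interrupted at $(p,q)$. Since $S[p..r)$ has period $q-p$, we have

$$\operatorname{lce}(p,q)\ \ge\ r-q\ \ge\ 3\ell/4\ \ge\ 3(q-p).$$

The next round, whose values we mark with primes, begins with this step. Either the step pushes, or by Lemma 3.1(c) it is followed by a push with a smaller LCE. In both cases Insert returns $j'=p$ and $\ell'=\operatorname{lce}(p,q)$, so $d'=q-p$.

The string $S[q+m'..r')$ is a substring of $\mu\mu\mu\cdots$ for the Lyndon word $\mu=S[p..q)$, and its length is at least $3\ell'/4\ge2d'$. If $m'>0$, Lemma 2.2 gives $\pi'=d'$, so no step of that round is blocked.

Every interrupted round is therefore followed by a complete one with $\ell'\ge3\ell/4$. Altogether, $\sum\ell\le(1+\tfrac43)\cdot4(n+1)=O(n)$. ∎

## 6 Algorithmic Summary & the Two Representations

Algorithm 3 alternates between inserting one index and replaying earlier steps. Apart from $O(1)$ words, it needs only a stack and the test in line 6. The output provides both.

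**The succinct array.** We append one parenthesis to $B$ per step, as in Section 3. Line 6 then reads the bit $\delta$ positions back.

To store the stack, cut $B$ into blocks of $\lceil\sqrt n\,\rceil$ bits. The *group* of a block consists of the stack entries whose "(" lies in that block. The stack is the concatenation of the groups. We store:

- for each block, the size of its group and the number of "(" before the block;
- a stack of the finished blocks whose groups are non-empty;
- explicit lists for two groups only: that of the block being written, and the topmost non-empty group of a finished block.

These are $O(\sqrt n)$ numbers of $O(\lg n)$ bits, and every stack operation concerns one of the two lists.

When the topmost finished group changes, we rebuild its list by reading its block. Starting from an empty list, we append the next node number at each "(", and delete the last entry, if there is one, at each ")". This yields the group as it was when the block was finished. Since then it has only lost entries from the top, so we truncate it to the stored size.

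A rebuild takes $O(\sqrt n)$ time. It is needed only when a block is finished or the group of a finished block becomes empty, and each of these happens at most once per block. All rebuilds thus take $O(n)$ time. Lemmas 4.1, 5.1 and 5.2 now give the first result.

**Theorem 6.1.** *The succinct Lyndon array of a length-$n$ string over an ordered alphabet can be computed in $O(n)$ time with $O(\sqrt n\lg n)$ bits of working space. In particular, $O(n\lg\lg n/\lg n)$ bits suffice.*

**The plain array.** We keep the stack as a linked list inside the output array $A[1..n]$. A step $(p,q)$ that pushes $q\le n$ sets $A[q]\gets p$. A step that pops reads the new top from $A[p]$ and then sets $A[p]\gets q-1$. So $A[c]=\mathsf{pss}[c]<c$ while $c$ is on the stack, and $A[c]=\mathsf{nss}[c]-1\ge c$ afterwards. All values lie in $[0,n]$.

By Lemma 5.1, a replayed step $(p,q)$ pops exactly when $p\ge i$ and the earlier step $(p-d,q-d)$ popped. Line 6 therefore becomes the test

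$$p\ge i\quad\text{and}\quad A[p-d]=q-d-1 .$$

A final pass sets $A[c]\gets A[c]-c+1=\lambda[c]$ for all $c$. This gives the second result.

**Theorem 6.2.** *The Lyndon array of a length-$n$ string over an ordered alphabet can be computed in $O(n)$ time with $O(1)$ words of working space.*

## 7 Conclusions & Future Work

Both representations of the Lyndon array come from one stack algorithm whose decisions are either computed by a scan or repeated from a fixed distance earlier. We have not implemented this algorithm, and make no claim about its practical speed relative to [5]. In the succinct version, only the stack needs more than $O(1)$ words. It would be interesting to know whether constant working space suffices there too.
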